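\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lace}[2]{#1\langle #2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\tr}[1]{#1^{\intercal}}

\title{A Short Refutation of the Direct Sum Conjecture for Total Functions\\ in Deterministic Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

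\begin{abstract}
Alice holds $x$, Bob holds $y$, and they exchange bits until $f(x,y)$ is determined. Can they evaluate $f$ on $\ell$ pairs of inputs for substantially less than $\ell$ times the price of one pair?

Mackenzie and Saffidine showed that they can: for a family of total Boolean functions, deterministic protocols save a constant fraction of the communication. This refutes the strong form of the direct sum conjecture. We give a short, self-contained proof of their theorem. We keep their construction and replace its analysis by one induction on one potential, which each transmitted bit can at worst halve or decrease by one.

The constants improve as well. Half a page more shows that two instances, in place of 178, already allow a saving of nearly $1/22$ of the communication.
\end{abstract}

\section{Introduction}

In the model of \citet{Yao79}, two players each hold one argument of a function $f$. The deterministic communication complexity $D(f)$ is the number of bits they must exchange, in the worst case, to determine its value. Write $f^\ell$ for the task of evaluating $f$ on $\ell$ unrelated pairs of inputs. Treating the pairs separately gives $D(f^\ell)\le \ell D(f)$, and the direct sum problem asks how far from tight this can be. This paper concerns total Boolean functions.

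\subsection{Motivation}

\citet{KRW95} connected direct sum questions to lower bounds on circuit depth. The strong form of the direct sum conjecture, stated by \citet{ABGKT00}, predicts that
\[
  D(f^\ell)=\ell\,(D(f)-O(1)).
\]
\citet{MS25} disproved it. Their counterexample is easy to describe. The players take turns following pointers down a $B$-ary tree, where $B$ is not a power of two. Naming one pointer takes $\ceil{\log B}$ bits, whereas naming many together takes about $\log B$ bits each.

The whole difficulty is to show that no protocol for a single instance avoids the rounding, even one in which the players speak out of turn. The original proof of this is long. It studies families of submatrices indexed by three parameters, carries three column densities at once through a two-dimensional induction, and takes $B=255\cdot2^{9992}$. Our aim is a proof that can be checked in one sitting.

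\subsection{Related Work}

\citet{FKNN95} showed that the direct sum property fails for partial functions. For total functions on $n$-bit inputs, they showed that the cost per instance is at least $\Omega(\sqrt{D(f)})-O(\log n)$. Whether $D(f^\ell)=\Omega(\ell D(f))$ always holds is still open; see \citet{CKMS26}.

The closest work is that of \citet{MS25}, whose proof has been formalised in Lean by \citet{SGSJH26}. The construction and the upper bound below are due to Mackenzie and Saffidine. So are three ideas in the lower bound: proving hardness for all dense subgames, assigning each component to the message sent by most of its rows, and bounding a set of columns by the product of its projections.

\citet{GHM26} develop the same operation further to prove that $D(f)$ is hard to approximate. They too argue by induction over messages, following the components that retain many rows and the logarithm of the column density. The invariant they pass from round to round has two column thresholds, a factor of two apart, whose lower bounds differ by one bit. The supplementary Section~\ref{sec:two} uses an invariant of that shape, while our main proof needs only one threshold.

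Fixing one pointer at a time is in the spirit of the pointer-chasing bounds of \citet{NW93}. Keeping track of the sizes of projections is familiar from \citet{EIRS01} and \citet{RM99}.

\subsection{Overview of the Paper}

\paragraph{Organisation.} Section~\ref{sec:model} fixes the model and states the results. Section~\ref{sec:construction} recalls the construction and defines the potential. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} gives the batch protocol, deduces the main theorem, and then treats two instances. No outside result is used in the proofs.

\paragraph{Discussion.} What is new here is Lemma~\ref{lem:halving}, together with the observation that it already yields the rounding loss at a single well-chosen density.

Suppose that the game below the current pointer is hard whenever Bob retains a $\theta$ fraction of his inputs. Let $S$ be the set of values that Alice's pointer may still take. Our potential is the number of bits by which Bob's density on the coordinates in $S$ exceeds $\theta^{|S|}$. While it is positive, some coordinate is still hard. A bit from Alice at worst halves it, and a bit from Bob at worst lowers it by one. So a potential above $2^{c-1}$ is still positive after $c$ bits.

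If Alice in turn retains a $\theta$ fraction of her inputs, the potential starts at about $B\,\theta\log(1/\theta)$. At $\theta=1/2$ this is $B/2$, which gains nothing. At $\theta=1/3$ it is about $0.528B$, which exceeds $2^{c-1}$ even when $B$ is somewhat smaller than $2^c$. We take $c=11$ and $B=2000$.

\section{Two-Party Communication and the Direct Sum Conjecture}\label{sec:model}

\subsection{Protocols}

All input sets are finite and non-empty, logarithms are in base two, and $[B]=\{1,\dots,B\}$. A function $f$ on $X\times Y$ is also called a \emph{game}. Alice's inputs $X$ are its \emph{rows} and Bob's inputs $Y$ are its \emph{columns}.

\begin{definition}
A \emph{protocol} is a binary tree with outputs at its leaves. Each internal node belongs to one player, who chooses a child as a function of their own input. The complexity $D(f)$ is the least depth of a protocol that outputs $f(x,y)$ on every input $(x,y)$. For non-empty $R\subseteq X$ and $C\subseteq Y$, we write $D_f(R,C)$ for the complexity of $f$ restricted to $R\times C$.
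\end{definition}

Passing to the transpose $\tr f$ exchanges the players and preserves complexity. Also, $D_f(R,C)=0$ exactly when $f$ is constant on $R\times C$. Looking at the root of an optimal protocol gives the following.

\begin{observation}[First Bit]\label{obs:first}
If $D_f(R,C)\ge1$, then one of $R$ and $C$ can be split into two non-empty parts so that both resulting rectangles have complexity at most $D_f(R,C)-1$.
\end{observation}

\subsection{The Conjecture and Its Failure}

For $f\colon X\times Y\to\{0,1\}$, the game $f^\ell\colon X^\ell\times Y^\ell\to\{0,1\}^\ell$ has value $(f(x_1,y_1),\dots,f(x_\ell,y_\ell))$.

\begin{conjecture}[Direct Sum Conjecture]\label{conj}
For every family $f_n\colon\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$, there are $N,L,K$ such that $D(f_n^\ell)\ge\ell\,(D(f_n)-K)$ for all $n\ge N$ and $\ell\ge L$.
\end{conjecture}

We prove the theorem of \citet{MS25} in the following form.

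\begin{theorem}\label{thm:main}
There are total functions $f_n\colon\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ with $D(f_n)=\Theta(\log n)$ such that, for all $n\ge1$ and $\ell\ge30$,
\begin{equation}\label{eq:main}
  \frac{D(f_n^\ell)}{\ell}\le\Bigl(1-\frac1{660}\Bigr)D(f_n)+11 .
\end{equation}
In particular, Conjecture~\ref{conj} is false:
\[
  \forall N,L,K\in\mathbb N,\ \exists n\ge N,\ \exists \ell\ge L,\qquad D(f_n)>\frac{D(f_n^\ell)}{\ell}+K .
\]
\end{theorem}

Thus $D(f_n^\ell)<(1-\epsilon)\ell D(f_n)$ for every fixed $\epsilon<1/660$ and all large $n$. The original bounds give this for $\epsilon<1/1780000$ and $\ell$ a multiple of $178$. A second family gives a saving on two instances (Theorem~\ref{thm:two}).

\section{The Counterexample}\label{sec:construction}

\subsection{The Construction}

Fix an integer $2\le B\le2^{11}$. We will take $B=2000$, except in Section~\ref{sec:two}.

\begin{definition}[Interlacing and the Alternating Game; \citealp{MS25}]
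For $f\colon X\times Y\to\{0,1\}$, the game $\lace fB$ has rows $[B]\times X$, columns $Y^B$, and values
\[
  \lace fB\bigl((i,x),(y_1,\dots,y_B)\bigr)=f(x,y_i).
\]
The index $i$ is called the \emph{component}. Let $\phi_0=\begin{bmatrix}1&0\end{bmatrix}$ and $\phi_{k+1}=\tr{(\lace{\phi_k}B)}$.
\end{definition}

\subsection{Robustness and Surplus}

We write $\mu$ for the density of a set within its ambient set, so that $\mu(R)=|R|/|X|$ for $R\subseteq X$. The lower bound is an induction on $k$ with the following hypothesis.

\begin{definition}[Robustness]
Let $0<\theta<1$. A game $f$ is \emph{$(\theta,d)$-robust} if $D_f(R,C)\ge d$ whenever $\mu(R)\ge2^{-22}$ and $\mu(C)\ge\theta$.
\end{definition}

We need one notion for the rows of $\lace fB$ and one for its columns.

\begin{definition}[Heavy Components]
For $R\subseteq[B]\times X$, let $R_i=\{x\in X:(i,x)\in R\}$. A set $S\subseteq[B]$ is \emph{$j$-heavy in $R$} if $\mu(R_i)\ge2^{j-22}$ for all $i\in S$.
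\end{definition}

\begin{definition}[Surplus]
For non-empty $C\subseteq Y^B$ and $S\subseteq[B]$, let $C_S\subseteq Y^S$ be the projection of $C$ to the coordinates in $S$. The \emph{surplus} of $C$ on $S$ is
\[
  w_\theta(S,C)=\log\frac{\mu(C_S)}{\theta^{|S|}},
\]
with the convention $\mu(C_\varnothing)=1$, so that $w_\theta(\varnothing,C)=0$.
\end{definition}

\begin{lemma}[Row Lemma]\label{lem:rows}
Let $R\subseteq[B]\times X$.
\begin{enumerate}
\item[(a)] Some set $S$ with $|S|\ge\floor{B\mu(R)}$ is $11$-heavy in $R$.
\item[(b)] If $S$ is $j$-heavy in $R=R'\sqcup R''$, then $S=S'\sqcup S''$ with $S'$ being $(j-1)$-heavy in $R'$ and $S''$ being $(j-1)$-heavy in $R''$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S=\{i:\mu(R_i)\ge2^{-11}\}$. As $B\le2^{11}$, we have $B\mu(R)=\sum_i\mu(R_i)<|S|+1$.
(b) Put $i\in S$ in $S'$ if $|R'_i|\ge|R''_i|$, and in $S''$ otherwise.
\end{proof}

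\begin{lemma}[Column Lemma]\label{lem:cols}
Let $C\subseteq Y^B$ be non-empty and let $S\subseteq[B]$.
\begin{enumerate}
\item[(a)] $w_\theta(S,C)\ge|S|\log(1/\theta)+\log\mu(C)$.
\item[(b)] If $S=S'\sqcup S''$, then $w_\theta(S',C)+w_\theta(S'',C)\ge w_\theta(S,C)$.
\item[(c)] If $C=C'\sqcup C''$ with both parts non-empty, then $\max\{w_\theta(S,C'),w_\theta(S,C'')\}\ge w_\theta(S,C)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
These follow from $C\subseteq C_S\times Y^{[B]\setminus S}$, from $C_S\subseteq C_{S'}\times C_{S''}$, and from $C_S=C'_S\cup C''_S$, respectively.
\end{proof}

\section{Lower Bound Proof}\label{sec:lower}

\subsection{The Core Lemma}

The thresholds in the next lemma are $0,1,2,4,8,\dots$. Halving any positive one, or subtracting one from it, gives at least the threshold before it.

\begin{lemma}[Halving Lemma]\label{lem:halving}
Let $f$ be $(\theta,d)$-robust with $d\ge1$, and let $g=\lace fB$. For every integer $j\ge0$, if $S$ is $j$-heavy in $R$ and $w_\theta(S,C)>\floor{2^{j-1}}$, then
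\[
  D_g(R,C)\ge d+j.
\]
\end{lemma}
\begin{proof}
We use induction on $j$. Let $j=0$, so that $w_\theta(S,C)>0$. By Lemma~\ref{lem:cols}(b), some $i\in S$ has $w_\theta(\{i\},C)>0$, that is, $\mu(C_{\{i\}})>\theta$. Also $\mu(R_i)\ge2^{-22}$. A protocol for $g$ on $R\times C$ solves $f$ on $R_i\times C_{\{i\}}$: Alice replaces $x$ by $(i,x)$, and Bob replaces $y$ by a tuple in $C$ whose $i$th entry is $y$. Robustness gives $D_g(R,C)\ge d$.

Now let $j\ge1$. The case $j=0$ still applies, so $D_g(R,C)\ge d\ge1$, and Observation~\ref{obs:first} splits $R$ or $C$.
\begin{itemize}
\item Suppose $R=R'\sqcup R''$. Split $S=S'\sqcup S''$ by Lemma~\ref{lem:rows}(b). By Lemma~\ref{lem:cols}(b), one part, say $S'$, has $w_\theta(S',C)>2^{j-2}\ge\floor{2^{j-2}}$. By induction, $D_g(R',C)\ge d+j-1$.
\item Suppose $C=C'\sqcup C''$. By Lemma~\ref{lem:cols}(c), one part, say $C'$, has $w_\theta(S,C')>2^{j-1}-1\ge\floor{2^{j-2}}$. By induction, $D_g(R,C')\ge d+j-1$.
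\end{itemize}
In both cases $D_g(R,C)\ge d+j$.
\end{proof}

\subsection{Induction over the Rounds}

\begin{proposition}\label{prop:lower}
Let $B=2000$. For every $k\ge1$, the game $\phi_k$ is $(1/3,\,11k-10)$-robust. In particular, $D(\phi_k)\ge11k-10$.
\end{proposition}
\begin{proof}
Let $g=\lace{\phi_{k-1}}B$, so that $\phi_k=\tr g$. Because of the transposition, we must show that $D_g(R,C)\ge11k-10$ whenever $\mu(R)\ge1/3$ and $\mu(C)\ge2^{-22}$.

For $k=1$, Alice holds $i\in[B]$, Bob holds $B$ bits, and the value is his $i$th bit. Hence
\begin{equation}\label{eq:index}
  \text{if $\lace{\phi_0}B$ is constant on $R\times C$, then }\mu(C)\le2^{-|R|}.
\end{equation}
Here $|R|\ge B/3>22$, so $D_g(R,C)\ge1$.

For $k\ge2$, Lemma~\ref{lem:rows}(a) gives a set $S$ of at least $666$ components that is $11$-heavy in $R$. Since $3^7>2^{11}$, Lemma~\ref{lem:cols}(a) gives
\[
  w_{1/3}(S,C)\ge666\log3-22>666\cdot\tfrac{11}{7}-22>2^{10}.
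\]
By induction, $\phi_{k-1}$ is $(1/3,\,11k-21)$-robust. The Halving Lemma with $j=11$ yields $D_g(R,C)\ge11k-10$.
\end{proof}

\section{Upper Bound Proof and Refutation of the Conjecture}\label{sec:upper}

\subsection{Solving Instances in a Batch}

\begin{proposition}[\citealp{MS25}]\label{prop:upper}
For all $k\ge0$ and $\ell\ge1$, we have $D(\phi_k^\ell)\le\ell+k\ceil{\ell\log B}$.
\end{proposition}
\begin{proof}
For $k=0$, Bob sends the $\ell$ answers. For $k\ge1$, the player who holds the $\ell$ components names them as one element of $[B]^\ell$, using $\ceil{\ell\log B}$ bits. The other player selects the corresponding entry of each tuple. What remains is $\ell$ instances of $\phi_{k-1}$, with the players exchanged.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=2000$. Since $(2^{11}/B)^{30}=1.024^{30}>1.26^3>2$, we have $30\log B<329$. So for $\ell\ge30$,
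\[
  \ceil{\ell\log B}\le11\ell-\floor{\ell/30}\le\Bigl(1-\frac1{660}\Bigr)11\ell .
\]
Proposition~\ref{prop:lower} gives $11k\le D(\phi_k)+10$, which also holds trivially for $k=0$. With Proposition~\ref{prop:upper},
\[
  \frac{D(\phi_k^\ell)}{\ell}\le1+\Bigl(1-\frac1{660}\Bigr)11k\le\Bigl(1-\frac1{660}\Bigr)D(\phi_k)+11 .
\]

It remains to index the family by input length. By induction, $\phi_k$ has at most $2^{B^k}$ rows and at most $2^{B^k}$ columns. Given $n$, let $k=\floor{\log n/\log B}$, and obtain $f_n$ from $\phi_k$ by duplicating rows and columns until there are $2^n$ of each. The players can translate their inputs between the two games without communicating, so $D(f_n^\ell)=D(\phi_k^\ell)$ for all $\ell\ge1$. This proves~\eqref{eq:main}. Moreover $11k-10\le D(f_n)\le11k+1$, so $D(f_n)=\Theta(\log n)$.

Finally, given $N,L,K$, take $\ell=\max(L,30)$ and any $n\ge N$ with $D(f_n)>660(K+11)$. Then~\eqref{eq:main} gives $D(f_n)-D(f_n^\ell)/\ell>K$.
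\end{proof}

\subsection{Two Instances Suffice}\label{sec:two}

The proof of the main theorem is complete. We close with a strengthening, which bears on Open Problem~4.1 of \citet{KN97}: how much cheaper can it be to compute two functions together than separately?

\begin{theorem}\label{thm:two}
Let $B=1440$. For every $k\ge1$, we have $D(\phi_k)\ge11k-9$ and $D(\phi_k^2)\le21k+2$. Hence
\[
  D(\phi_k^2)\le\Bigl(1-\frac1{22}\Bigr)\,2D(\phi_k)+20 .
\]
\end{theorem}

Call $f$ \emph{doubly $d$-robust} if it is both $(5/12,d)$-robust and $(5/6,d+1)$-robust. Put $\gamma=\log(6/5)$. Since $(6/5)^4>2$, we have $\gamma>1/4$.

\begin{lemma}\label{lem:two}
Let $f$ be doubly $d$-robust with $d\ge1$, and let $g=\lace fB$. For every integer $j\ge0$, if $S$ is $j$-heavy in $R$ and $w_{5/6}(S,C)>\gamma\floor{2^{j-1}}$, then $D_g(R,C)\ge d+1+j$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is that of the Halving Lemma with $\theta=5/6$. For $j\ge1$, that case shows $D_g(R,C)\ge1$, so Observation~\ref{obs:first} applies.

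If $R$ is split, Lemmas~\ref{lem:rows}(b) and~\ref{lem:cols}(b) give a part $R'$ and a set $S'$ that is $(j-1)$-heavy in $R'$, with $w_{5/6}(S',C)>\gamma2^{j-2}$. By induction, $D_g(R',C)\ge d+j$.

Suppose $C$ is split. We have $\gamma|S|\ge w_{5/6}(S,C)>\gamma2^{j-1}$, so $|S|\ge2^{j-1}+1$. Therefore
\[
  w_{5/12}(S,C)=w_{5/6}(S,C)+|S|>2^{j-1}+1 .
\]
By Lemma~\ref{lem:cols}(c), some part $C'$ has $w_{5/12}(S,C')>2^{j-1}$. The Halving Lemma with $\theta=5/12$ gives $D_g(R,C')\ge d+j$.

In both cases $D_g(R,C)\ge d+1+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The upper bound follows from Proposition~\ref{prop:upper} and $1440^2<2^{21}$. For the lower bound, we show by induction that $\phi_k$ is doubly $(11k-10)$-robust. Let $g=\lace{\phi_{k-1}}B$ and let $\mu(C)\ge2^{-22}$. We need $D_g(R,C)\ge11k-10$ when $\mu(R)\ge5/12$, and $D_g(R,C)\ge11k-9$ when $\mu(R)\ge5/6$.

Let $k=1$. By~\eqref{eq:index}, $g$ is not constant on any rectangle with at least $600$ rows and column density at least $2^{-23}$. If $\mu(R)\ge5/12$, then $R\times C$ is such a rectangle. If $\mu(R)\ge5/6$, then one remains after any split of $R$ or of $C$. This gives the bounds $1$ and $2$.

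Let $k\ge2$, and take $S$ from Lemma~\ref{lem:rows}(a). By Lemma~\ref{lem:cols}(a),
\[
  w_{5/6}(S,C)\ge\gamma|S|-22>\gamma\,(|S|-88).
\]
Apply Lemma~\ref{lem:two} to $\phi_{k-1}$, with $d=11k-21$. If $\mu(R)\ge5/12$, then $|S|-88\ge512$, and $j=10$ gives $D_g(R,C)\ge11k-10$. If $\mu(R)\ge5/6$, then $|S|-88\ge1112>2^{10}$, and $j=11$ gives $D_g(R,C)\ge11k-9$.
\end{proof}

\end{document}
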